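# A short proof that a product of commuting completely reducible subgroups is completely reducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Martin and Röhrle proved that the product of two commuting connected $G$-completely reducible subgroups is $G$-completely reducible when the characteristic is good or greater than 3. Their proof uses the Liebeck–Seitz classification of subgroups of exceptional groups. We give a short proof that uses no classification of subgroups. We also remove the assumption that the two subgroups are connected.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge 0$. Subgroups are closed and reduced, and $p=0$ counts as good. Following Serre [Se], a subgroup is *$G$-completely reducible* ($G$-cr) if, whenever it lies in a parabolic subgroup $P$ of $G$, it lies in a Levi subgroup of $P$.

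**Theorem.** *Suppose that $p$ is good for $G$ or $p>3$. If $A$ and $B$ are commuting $G$-cr subgroups of $G$, then $AB$ is $G$-cr.*

### Previous results

For connected $A$ and $B$, this is the main theorem of Bate, Martin and Röhrle [BMR2, Thm. 1.3]. McNinch and Testerman [MT, Prop. 40] had proved that case for $p>2h-2$, where $h$ is the Coxeter number.

In [BMR2], the classical groups are treated by an argument of Tange, which does not need connectedness. The exceptional groups are treated using the theorems and tables of Liebeck and Seitz [LS], by running through the possible centralizers in $E_6$, $E_7$ and $E_8$. I know of no earlier proof that avoids such a classification.

The statement can fail for $p=2$, by an example of Liebeck [BMR2, Ex. 5.3]. Litterick and Thomas [LT] conjecture that $p\ne2$ suffices in the theorem of [BMR2]. We do not settle that conjecture.

### What is new

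Sections 2–4 prove the Theorem whenever $B\subseteq C_G(A)^\circ$. This condition holds if $B$ is connected, so **these sections prove the theorem of [BMR2] in full**. Classical and exceptional groups are treated together. The one bad prime allowed, $p=5$ for $E_8$, needs a short lattice computation. Section 5, which is not needed for connected subgroups, proves the Theorem for arbitrary $A$ and $B$.

The idea is to encode a Levi subgroup by a linear form on the Lie algebra. Such a form can be restricted from $G$ to $C_G(A)^\circ$, and the restriction picks out a Levi subgroup containing both $A$ and $B$.

### Results used

Gothic letters denote Lie algebras, and $X'$ is the derived group of $X$. Besides textbook structure theory [Bo], Sections 2–4 use two facts.

**(F1)** If $A$ is $G$-cr, then $C_G(A)^\circ$ is reductive [BMR1, Prop. 3.12].

**(F2)** Let $X$ be $\mathrm{GL}_n$, or a simple group not of type $A$ for which $p$ is good. Then $\operatorname{Lie}C_X(\Gamma)=(\operatorname{Lie}X)^\Gamma$ for every subgroup $\Gamma$ of $X$.

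For $\mathrm{GL}_n$, (F2) holds because the centralizer is open in the commutant algebra. For the other groups it is [BMRT, Thm. 1.2], a consequence of Richardson's tangent space argument. Neither fact depends on [BMR2] or on a classification of subgroups.

## 2. Set-up

Until Section 5, assume that $B\subseteq C_G(A)^\circ$.

The parabolic subgroups of $G$ and their Levi subgroups are the preimages of those of the adjoint group, which is a direct product of simple groups. So a subgroup is $G$-cr if and only if its image in each of these simple groups is completely reducible there. We may therefore assume that $G$ is simple and adjoint.

Let $\pi:\tilde G\to G$ be $\mathrm{GL}_n\to\mathrm{PGL}_n$ in type $A$, and the simply connected cover otherwise. The group $D=\pi^{-1}(C_G(A)^\circ)^\circ$ centralizes each $a\in\pi^{-1}(A)$, because the commutators of $a$ with elements of $D$ form a connected subset of the finite group $\ker\pi\cap\tilde G'$. Replace $G,A,B$ by $\tilde G$, $\pi^{-1}(A)$, $\pi^{-1}(B)\cap D$. Thus we may assume:

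> $G$ is either $\mathrm{GL}_n$, or simple, simply connected and not of type $A$.

In particular, every Levi subgroup of $G$ has simply connected derived group. We may also assume that $A\neq1$.

Put $H=C_G(A)^\circ$. This group is reductive by (F1). Let $P$ be a proper parabolic subgroup containing $AB$, with unipotent radical $U$. Since $A$ is $G$-cr, it lies in a Levi subgroup $L$ of $P$. Choose a cocharacter $\lambda$ defining $P$, with $L=C_G(\lambda)$. Then $\lambda$ takes values in $H$, so
$$Q=P\cap H,\qquad K=L\cap H,\qquad V=U\cap H$$
are a parabolic subgroup of $H$, a Levi subgroup of $Q$, and the unipotent radical of $Q$. We have $B\subseteq Q$. It suffices to prove that
$$B\subseteq vKv^{-1}\quad\text{for some }v\in V. \tag{$*$}$$
Indeed, $v$ centralizes $A$, so $(*)$ gives $AB\subseteq vLv^{-1}$.

Fix a maximal torus $S$ of $H$ containing the image of $\lambda$, and let $Y(S)$ be its cocharacter lattice. For a root $\beta$ of $(H,S)$, let $h_\beta$ be the image of the coroot $\beta^\vee$ in $\mathfrak s=Y(S)\otimes k$.

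## 3. Three lemmas

The first lemma plays the role of the usual descent theorem for reductive pairs [BMR1, Thm. 3.35]. Its orbit computation is the coadjoint form of a classical lemma of Harish-Chandra.

**Lemma 1.** *Suppose that $\xi\in\mathfrak g^*$ is fixed by $K$, and that $\xi(h_\beta)\ne0$ for every root $\beta$ of $V$. Then $(*)$ holds.*

*Proof.* Since $\xi$ is $S$-fixed, it vanishes on all weight spaces of $S$ of nonzero weight, and in particular on $\mathfrak u$. As $U$ acts trivially on $\mathfrak p/\mathfrak u$, the forms $u\xi$ and $\xi$ agree on $\mathfrak p$ for every $u\in U$. Hence every restriction $(u\xi)|_{\mathfrak h}$ lies in
$$E=\{\eta\in\mathfrak h^*:\ \eta|_{\mathfrak q}=\xi|_{\mathfrak q}\},$$
an affine space of dimension $\dim H-\dim Q=\dim V$.

Put $\xi_0=\xi|_{\mathfrak h}$. The stabilizer of $\xi_0$ in $V$ is normalized by $S$, so it is generated by the root groups that it contains [Bo, 14.4]. It contains none. Indeed, for a root $\beta$ of $V$, the usual $\mathrm{SL}_2$ formula gives
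$$\xi\big(\operatorname{Ad}(x_\beta(t))e_{-\beta}\big)=\xi(e_{-\beta}+th_\beta-t^2e_\beta)=t\,\xi(h_\beta),$$
which is not constant in $t$. So the stabilizer of $\xi_0$ in $Q$ is $K$, and the orbit $V\xi_0\subseteq E$ has dimension $\dim V$. Orbits of unipotent groups on affine varieties are closed [Bo, 4.10]. Therefore $V\xi_0=E$.

Since $B$ is $G$-cr, there is $u\in U$ with $u^{-1}Bu\subseteq L$. Then $u^{-1}Bu$ is the image of $B$ under the projection $P\to L$. This image lies in $K$, because $B\subseteq KV$. So $B$ fixes $u\xi$, and hence fixes $(u\xi)|_{\mathfrak h}$. The latter form equals $v\xi_0$ for some $v\in V$, and its stabilizer in $Q$ is $vKv^{-1}$. ∎

The next two lemmas will produce $\xi$. For a group $X$ and an $X$-module $W$, let $[X,W]$ be the span of the vectors $xw-w$. The $K$-fixed forms on $\mathfrak g$ are those that vanish on $[K,\mathfrak g]$.

**Lemma 2.** $\ \mathfrak k\cap[K,\mathfrak g]\subseteq\operatorname{Lie}K'$.

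*Proof.* Let $Z=Z(K)^\circ$ and $N=C_G(Z)$. Then $N$ is a Levi subgroup of $G$ with $AK\subseteq N\subseteq L$. It follows that $K=C_N(A)^\circ$, and hence that $Z(N)^\circ=Z$. Write $N'=N_1\times\dots\times N_r$, with each $N_i$ simple and simply connected. Since $N\neq G$, the characteristic is good for each $N_i$, even if $G=E_8$ and $p=5$.

The group $A$ acts on each $N_i$ by inner automorphisms, and
$$K=ZK_1\cdots K_r,\qquad\text{where } K_i=C_{N_i}(A)^\circ.$$
Each $K_i$ is normal in $K$ and has finite intersection with $Z$. So $K_i$ is semisimple and lies in $K'$.

Let $x\in\mathfrak k\cap[K,\mathfrak g]$. The zero weight space $\mathfrak n$ of $Z$ is a $K$-module direct summand of $\mathfrak g$, and it contains $x$. Thus $x\in[K,\mathfrak n]=\sum_i[K_i,\mathfrak n]$. Write $x=\sum x_i$ with $x_i\in[K_i,\mathfrak n]\subseteq\mathfrak n_i$. The sum of the $\mathfrak n_i$ is direct and $A$ fixes $x$, so $A$ fixes each $x_i$. It suffices to show that $x_i\in\mathfrak k_i$. If $N_i$ is not of type $A$, this is (F2).

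Suppose that $N_i=\mathrm{SL}(W)$, so that $N$ acts on $N_i$ through $\mathrm{PGL}(W)$. Let $R$ be the algebra $\operatorname{End}(W)^A$. Its unit group is connected, so equals $k^\times K_i$, which is reductive with one-dimensional centre. The connected normal unipotent subgroup $1+\operatorname{rad}R$ is therefore trivial, and $R$ is a single matrix algebra. Hence
$$W=W_1\otimes W_2,\qquad R=1\otimes\operatorname{End}(W_2),\qquad K_i=1\otimes\mathrm{SL}(W_2).$$
For $g\in K_i$, the map $N\to N_i$ given by $n\mapsto gng^{-1}n^{-1}$ factors through $\mathrm{PGL}(W)$. Differentiating, and using the surjectivity of $\mathfrak{gl}(W)\to\mathfrak{pgl}(W)$, we get
$$[K_i,\mathfrak n]\subseteq[K_i,\mathfrak{gl}(W)]\subseteq\operatorname{End}(W_1)\otimes\mathfrak{sl}(W_2).$$
Since also $x_i\in R$, we conclude that $x_i\in1\otimes\mathfrak{sl}(W_2)=\mathfrak k_i$. ∎

The next proof uses smoothness of a centralizer to exclude torsion in a root datum. This idea comes from Herpel [He].

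**Lemma 3.** *If roots $\beta_1,\dots,\beta_r$ of $H$ are linearly independent over $\mathbb Q$, then $h_{\beta_1},\dots,h_{\beta_r}$ are linearly independent over $k$.*

*Proof when $p$ is good.* Let $w=s_{\beta_1}\cdots s_{\beta_r}$, with representative $\dot w\in N_H(S)$. If $w$ fixes $y\in Y(S)$, then
$$s_{\beta_1}y-y=s_{\beta_2}\cdots s_{\beta_r}y-y.$$
The left side is a multiple of $\beta_1^\vee$ and the right side is a combination of the other $\beta_i^\vee$, so both vanish. By induction, $\langle\beta_i,y\rangle=0$ for all $i$. Thus $\dim S^w=\dim S-r$.

Let $\Gamma$ be the closed subgroup generated by $A$, $S$ and $\dot w$. Since $C_H(S)=S$, we have $C_G(\Gamma)^\circ=(S^w)^\circ$. By (F2),
$$\dim\mathfrak s^w\le\dim\mathfrak g^\Gamma=\dim S-r.$$
So $(w-1)\mathfrak s$ has dimension at least $r$. It lies in the span of the $h_{\beta_i}$, which are therefore independent.

*Proof when $G=E_8$ and $p=5$.* We must show that the $\beta_i^\vee$ are independent in $Y(S)/5Y(S)$. This depends only on the lattice that they span. The coroots of $H$ in that lattice form a root system, so we may assume that the $\beta_i^\vee$ are a base of it.

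Suppose that there is a nontrivial relation modulo 5. Its coefficients form a null vector of the Cartan matrix modulo 5. The only irreducible root system of rank at most 8 with Cartan determinant divisible by 5 is $A_4$, and its null space is spanned by $(1,2,3,4)$.

If there are two components of type $A_4$, then $S$ is a maximal torus of $G$, so $A\subseteq S$. The $\beta_i$ are then roots of $G$ that are trivial on $A$, and they span a sublattice of index 5 in the character lattice. As $p=5$, this forces $A=1$, which we excluded.

So there is exactly one such component. After renumbering,
$$y=\tfrac15\big(\beta_1^\vee+2\beta_2^\vee+3\beta_3^\vee+4\beta_4^\vee\big)\in Y(S).$$
Let $T$ be a maximal torus of the Levi subgroup $M=C_G(S)$. Give $Y(T)$ the even unimodular form $(\ ,\ )$ of the $E_8$ lattice. Its restriction to $Y(S)$ is invariant under $N_H(S)$, since $N_G(S)\subseteq M\,N_G(T)$. Hence
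$$(\beta_i^\vee,z)=m\langle\beta_i,z\rangle\qquad(z\in Y(S),\ 1\le i\le4),$$
where the integer $m=\frac12(\beta_i^\vee,\beta_i^\vee)$ does not depend on $i\le 4$. Now $(y,y)=4m/5$ is an integer, so $5\mid m$. Thus $\beta_1^\vee$ and $\beta_2^\vee$ lie in the radical of the form on $Y(S)/5Y(S)$. They are independent there, since their Cartan determinant is 3. So the Gram determinant of $Y(S)$ is a positive multiple of 25.

On the other hand, $A\subseteq M$, so the torus $Z(M)^\circ$ lies in $H$ and therefore equals $S$. Hence $Y(S)$ is the orthogonal complement of the coroot lattice of $M$. That lattice is a direct summand of the unimodular lattice $Y(T)$, so it has the same Gram determinant as $Y(S)$. It has a basis of $8-\dim S\le4$ vectors of squared length 2. By Hadamard's inequality its determinant is at most $2^4=16$, a contradiction. ∎

## 4. Proof of the Theorem when $B\subseteq C_G(A)^\circ$

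Let $\Delta$ be a base of the root system of $K$, and let $\beta$ be a root of $V$. The set $\Delta\cup\{\beta\}$ is linearly independent, since $\lambda$ pairs to zero with $\Delta$ but not with $\beta$. The space $\mathfrak s\cap\operatorname{Lie}K'$ has dimension $|\Delta|$ and contains $h_\alpha$ for all $\alpha\in\Delta$. By Lemma 3 it cannot also contain $h_\beta$. By Lemma 2, $h_\beta\notin[K,\mathfrak g]$.

There are finitely many such $\beta$, and $k$ is infinite. So some linear form on $\mathfrak g/[K,\mathfrak g]$ is nonzero on all these $h_\beta$. Lemma 1 now gives $(*)$. ∎

This completes the proof of [BMR2, Thm. 1.3].

## 5. Arbitrary commuting subgroups

In characteristic 0, a subgroup is $G$-cr exactly when its identity component is reductive, and the Theorem is clear. So let $p>0$. This section uses three further results.

**(a)** A normal subgroup of a $G$-cr subgroup is $G$-cr [BMR1, Thm. 3.10].

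**(b)** A subgroup that has a $G$-cr normal subgroup of finite index prime to $p$ is $G$-cr [Se, Property 5].

**(c)** For a simply connected semisimple group in good characteristic, there is an equivariant homeomorphism from the nilpotent cone onto the unipotent variety. This is due to Springer; see [SS, III.3.12].

Let $A$ and $B$ be any commuting $G$-cr subgroups. As in Section 2, we may assume that $G$ is simple, that $AB$ lies in a proper parabolic subgroup $P$ defined by a cocharacter $\lambda$, and that $A\subseteq L=C_G(\lambda)$. Then $p$ is good for $L$.

Put $B_0=B\cap C_G(A)^\circ$, a normal subgroup of finite index in $B$. By (a), $B_0$ is $G$-cr. By Section 4, so is $AB_0$. By (b), it suffices to show that $p\nmid[B:B_0]$. By Jordan decomposition, this follows if every unipotent element $b\in B$ lies in $C_G(A)^\circ$.

The element $b_0=\lim_{t\to0}\lambda(t)b\lambda(t)^{-1}$ is a unipotent element of $L$, and it lies in the same component of $C_G(A)$ as $b$. Applying (c) to the simply connected cover of $L'$ gives a continuous $L$-equivariant bijection $\phi$ from the nilpotent cone of that cover onto the unipotent variety of $L$. Write $b_0=\phi(e)$. Then $A$ fixes $e$, so $\phi(ke)$ is a connected subset of $C_G(A)$. It contains both $b_0$ and $\phi(0)=1$. Hence $b\in C_G(A)^\circ$. ∎
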